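\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{defi}{Definition}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Cov}{Cov}

\title{On growth processes for general families of bucket increasing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three parametrized families of bucket increasing trees are known to be generated by stochastic growth rules. Kuba and Panholzer proved that there are no others if every label has to stay in its place. We show that many more families can be grown if labels may be reassigned, while the tree itself still only gains one element at a time.

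For all positive analytic weights we give an explicit growth rule in continuous time, which reduces to the known rules for the three families. Our main result concerns discrete time. For bounded out-degrees and bucket size $b\le4$, a family is generated exactly by a growth process, from some size on, if and only if all its weights up to the maximal degree are positive. For arbitrary $b$ such a process exists under a regularity condition, which holds for clustered families. No log-concavity is needed, and the restriction to large sizes cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}
An \emph{increasing tree} is a rooted labelled tree whose labels increase away from the root. In a \emph{bucket increasing tree} a node holds up to $b$ labels, and only full nodes have children. Random trees of this kind are usually obtained in one of two ways. One can draw a tree of size $n$ with probability proportional to a product of node weights, as in Bergeron, Flajolet and Salvy~\cite{BFS}. Or one can insert the elements one after another by a \emph{stochastic growth rule}, as Mahmoud and Smythe~\cite{MS} did for bucket recursive trees.

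\smallskip

For $b=1$, Panholzer and Prodinger~\cite{PP} determined when the two descriptions agree. For general $b$, Kuba and Panholzer proved that they agree for bucket recursive trees~\cite{KP10}, and for $(b,d)$-ary increasing trees and $(b,\alpha)$-plane oriented recursive trees~\cite[Theorem~1]{KP20}. In~\cite{KP22} they obtained the converse: up to scaling, and allowing rational $d$, no other family arises by inserting label $n+1$ into a random tree of size $n$. Thus, for each $b$ and each maximal out-degree $D\ge2$, exactly one random tree model can be grown in this sense.

\smallskip

The weight of a tree depends only on its \emph{shape}, the underlying unlabelled bucket tree. We therefore ask which families can be grown when the shape gains one element per step and the labels may be reassigned. The corresponding question for conditioned Galton--Watson trees has been studied. Luczak and Winkler~\cite{LW} constructed such a process for uniform $d$-ary trees, Janson~\cite{Janson} showed that it need not exist, and Fleurat~\cite{Fleurat} constructed it for all log-concave offspring distributions. For increasing trees log-concavity does not suffice, see Example~\ref{ex:threshold}, and we know of no earlier result outside the three families.

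\smallskip

We prove two theorems. Theorem~\ref{thm:cont} extends~\cite[Theorem~1]{KP20} to all positive analytic weight sequences and all bucket sizes. It gives an explicit process in continuous time which, at each fixed time and conditioned on its size, follows the random tree model. For the three families it keeps all labels in place and yields the known rules.

\smallskip

Our main result, Theorem~\ref{thm:main}, removes the conditioning when the out-degrees are bounded. It provides a process whose $n$-th state has exactly the prescribed law for every large $n$. For $b\le4$ this characterizes the families that can be grown: the single model above is replaced by all models with positive weights. The result appears to be new already for ordinary increasing trees. For $b\ge5$ we assume a power-law singularity of the generating function, which holds for the clustered families of~\cite[Section~4]{KP20}.

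\smallskip

In the proof we normalize the rates of the continuous process to get transition probabilities of order $1/n$. These are not exact. We write their error as a difference of two covariances, and show that it can be removed by changing each probability by $o(1/n)$.

\subsection{Notation}
We write $u\preceq v$ if $u$ is an ancestor of $v$ or $u=v$. Rising factorials are denoted by $x^{\overline{s}}$. We write $f\asymp g$ if $f/g$ lies between two positive constants. These constants, those in $O$-terms, and the changing constant $C$ depend only on the tree family, unless stated otherwise.

\section{Description of bucket increasing trees}
\subsection{Combinatorial description and growth processes}
We use the model of~\cite{KP10,KP20}. A \emph{shape} $\tau$ is a rooted ordered tree of buckets with capacities in $\{1,\dots,b\}$, where every bucket with children is \emph{saturated}, that is, has capacity $b$. Its size $|\tau|$ is the sum of the capacities. An increasing labelling distributes $1,\dots,|\tau|$ over the buckets so that labels increase within buckets and away from the root.

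A family is given by weights $\psi_1,\dots,\psi_{b-1}\ge0$ and $\varphi(t)=\sum_k\varphi_kt^k$, with $\varphi_k\ge0$ and $\varphi_0>0$. A bucket of capacity $c<b$ has weight $\psi_c$, and a saturated bucket of out-degree $k$ has weight $\varphi_k$. The weight $W(\tau)$ is the product over all buckets. In the \emph{random tree model} a labelled tree of size $n$ has probability $W(\tau)/T_n$, where $T_n$ is the total weight. We denote the law of its shape by $P_n$. Given the shape, the labelling is uniform. The function $T(z)=\sum_{n\ge1}t_nz^n$, with $t_n=T_n/n!$, satisfies~\cite[Proposition~1]{KP20}
\begin{equation}\label{eq:ode}
T^{(b)}=\varphi(T),\qquad T(0)=0,\qquad T^{(c)}(0)=\psi_c\quad(1\le c<b).
\end{equation}

\begin{defi}[Growth process]
A \emph{growth process} is a Markov chain $(\tau_n)_{n\ge1}$ of shapes with $|\tau_n|=n$, in which at each step one bucket attracts a new element. An unsaturated bucket then increases its capacity by one. A saturated bucket receives a new child of capacity one, at any position among its children. A family is \emph{eventually grown} if there are $n_0$ and a growth process such that $T_n>0$ and $\tau_n$ has law $P_n$ for all $n\ge n_0$.
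\end{defi}

\begin{defi}[Positive families]
A family is \emph{positive} if $\varphi$ has a positive radius of convergence and degree $2\le D\le\infty$, and if all $\psi_c$ and all $\varphi_k$ with $k\le D$ are positive.
\end{defi}

For a positive family all $t_n$ are positive, and $T$ has a positive radius of convergence $\rho$. Iterating the inequality $t_{2m+b}\ge\varphi_2t_m^2/(2m+b)^b$ shows that $\rho<\infty$.

\subsection{Unfolded and marked trees}\label{sec:marked}
We unfold each bucket into a chain of \emph{vertices}, one for each element. The $c$-th vertex of a chain has \emph{type} $c$, and types are read modulo $b$. Put
\[
\phi_c(y)=\psi_c+y,\quad Y_c=T^{(c)}-\psi_c\quad(1\le c<b),\qquad \phi_b=\varphi,\quad Y_b=T.
\]
A vertex of type $c$ with $k$ children has weight $\phi_{c,k}=[y^k]\phi_c(y)$. The function $Y_c$ counts the subtrees that can be attached to it, and $Y_{c-1}'=\phi_c(Y_c)$. Let $d_c$ be the degree of $\phi_c$, and let $h_v$ be the size of the subtree rooted at the vertex $v$.

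A \emph{marked tree} $\xi$ is a shape with marks $x_v\in[0,\rho)$ that decrease away from the root. Its marked subtree at $v$ is denoted by $\xi_v$. Ranking the marks from largest to smallest gives an increasing labelling.

For a positive family, let $\nu_{c,x}$ be the law on marked trees with root type $c$ and root mark $x$ that has density $W(\tau)/\phi_c(Y_c(x))$ in the other marks. Each labelling of a shape of size $n$ corresponds to a simplex of volume $x^{n-1}/(n-1)!$. Hence $\nu_{c,x}$ has mass one, and $\nu_{1,x}$ conditioned on size $n$ gives the random tree model. This is the Boltzmann model, compare~\cite{BRS}.

Since $Y_c'=\phi_{c+1}(Y_{c+1})$, the law $\nu_{c,x}$ has the following recursive description. With $y=Y_c(x)$, the root has $k$ children with probability
\[
\pi_k(y)=\phi_{c,k}\,y^k/\phi_c(y).
\]
The values $Y_c(x_u)$ of the children $u$ are independent and uniform on $(0,y)$. Given these values, the subtrees are independent with laws $\nu_{c+1,x_u}$.

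\section{A tree evolution process for general weight sequences}
Fix a positive family. Suppressing the type in the notation, we set
\[
G_k(y)=\sum_{j\ge k}\pi_j(y),\qquad \chi_k(y)=\frac{y\,G_k'(y)}{k\,\pi_k(y)}.
\]
If $N$ has law $\pi(y)$, then $yG_k'(y)$ is the covariance of $N$ and the indicator of $\{N\ge k\}$. So $G_k'(y)>0$ for $y>0$ and $1\le k\le d_c$. For these $k$ we also have $\chi_k(0)=1$.

\begin{defi}[Evolution of marked trees]\label{def:cont}
We start with a single root, whose mark is the time $x\in[0,\rho)$. Let $v$ be a vertex of type $c$ with $k$ children, and let $y=Y_c(x_v)$.
\begin{enumerate}
\item The vertex $v$ gives birth at rate $G_{k+1}'(y)/\pi_k(y)$ per unit increase of $y$. The new vertex has mark $0$ and takes one of the $k+1$ positions uniformly at random.
\item For each child $u$ of $v$, the value $y_u=Y_c(x_u)$ moves according to
\begin{equation}\label{eq:move}
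\frac{dy_u}{dy}=\frac{y_u+\chi_k(y)(y-y_u)}{y}.
\end{equation}
\end{enumerate}
\end{defi}

Between births the shape is constant. Two labels are exchanged when one mark overtakes another.

\begin{theorem}[Evolution process for positive families]\label{thm:cont}
Consider a positive family with arbitrary bucket size $b$.
\begin{enumerate}
\item The process of Definition~\ref{def:cont} adds one element at a time and has law $\nu_{1,x}$ at every time $x\in(0,\rho)$. In particular, conditioned on size $n$ at time $x$, its labelled tree follows the random tree model.
\item For bucket recursive trees, $(b,d)$-ary increasing trees and $(b,\alpha)$-plane oriented recursive trees no labels are exchanged, and the sequence of labelled trees is independent of the birth times. A bucket of capacity $c$ and out-degree $k$ attracts label $n+1$ with probability
\[
\frac{\kappa_1c+\kappa_2(1-k)}{\kappa_1n+\kappa_2},
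\]
where $(\kappa_1,\kappa_2)=(1,0)$, $(d-1,1)$ and $(\alpha+1,-1)$, respectively.
\end{enumerate}
\end{theorem}

\begin{remark}
By the independence in (2), conditioning on size $n$ at time $x$ gives the law of the $n$-th tree of the sequence. So the two parts together contain the equivalence proved in~\cite[Theorem~1]{KP20}.
\end{remark}

\begin{proof}
(1) Consider first a single vertex, with $y$ as time, and put $\omega_u=-\log(1-y_u/y)$ for its children. By~\eqref{eq:move} these numbers start at $0$ and move with the common speed $\chi_k/y=G_k'/(k\pi_k)$. We claim that the state with $k$ children and values $\omega_1,\dots,\omega_k$ has density $\pi_k(y)e^{-\sum_j\omega_j}$.

For $k=0$ this follows from $G_1'=-\pi_0'$. Let $k\ge1$, and let $\omega_i$ be the smallest value. The last birth took place at the time $y_0$ given by $\int_{y_0}^yG_k'/(k\pi_k)=\omega_i$. This time exists and is unique, as the integral diverges at $0$. By induction on $k$ the density is
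\[
\pi_{k-1}(y_0)e^{-\sum_j(\omega_j-\omega_i)}\cdot\frac{G_k'(y_0)}{k\pi_{k-1}(y_0)}\cdot\frac{k\pi_k(y_0)}{G_k'(y_0)}\cdot\exp\Big(-\int_{y_0}^y\frac{G_{k+1}'}{\pi_k}\Big).
\]
The four factors account for the previous state, the birth at position $i$, the change of variable from $y_0$ to $\omega_i$, and the absence of later births. Since $\pi_k'=G_k'-G_{k+1}'$, the product equals $\pi_k(y)e^{-\sum_j\omega_j}$. Thus the number of children has law $\pi(y)$, and the $y_u$ are independent and uniform on $(0,y)$.

Now give each potential vertex an independent copy of this process, run with the clock $Y_c(x_v)$. This defines the tree generation by generation. At time $x$ we get the recursive description of $\nu_{1,x}$, so the tree is almost surely finite. As it only grows, there is no explosion before time $\rho$.

Of two distinct vertices one, say $v$, is not an ancestor of the other. Given all copies except that of $v$, the times at which the other vertex gives birth are fixed, and those of $v$ have no atoms. Hence births occur one at a time.

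\smallskip

(2) Suppose that $(k+1)\phi_{c,k+1}=(\sigma_0-\sigma_1k)\phi_{c,k}$ for all $k$. Then $(1+\sigma_1y)\phi_c'=\sigma_0\phi_c$, and therefore
\[
(1+\sigma_1y)\pi_k'=(\sigma_0-\sigma_1(k-1))\pi_{k-1}-(\sigma_0-\sigma_1k)\pi_k.
\]
Summation gives
\[
\frac{G_{k+1}'}{\pi_k}=\frac{\sigma_0-\sigma_1k}{1+\sigma_1y},\qquad\chi_k=\frac1{1+\sigma_1y},\qquad\frac{dy_u}{1+\sigma_1y_u}=\frac{dy}{1+\sigma_1y}.
\]
For $c<b$ this applies with $\sigma_0=\sigma_1=1/\psi_c$. For $c=b$ and the weights of the three families it applies with $\sigma_0=\kappa_1b+\kappa_2$ and $\sigma_1=\kappa_2$.

Their generating functions satisfy $(1-\kappa_1x)T'=1+\kappa_2T$, and hence $(1-\kappa_1x)T^{(c+1)}=(\kappa_1c+\kappa_2)T^{(c)}$ for $c\ge1$. With $da=dx/(1-\kappa_1x)$ we get $\sigma_0\,dy/(1+\sigma_1y)=(\kappa_1c+\kappa_2)\,da$ for every type $c$. So in the variable $a$ all marks move at the same speed, and a bucket attracts at rate $\kappa_1c+\kappa_2(1-k)$. These rates add up to $\kappa_1n+\kappa_2$ for every tree of size $n$, which proves the remaining assertions.
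\end{proof}

\section{Growth processes in discrete time}
In general the total rate depends on the tree, and there is no reason for the $n$-th shape visited by the process to have law $P_n$. We can correct this for the following families.

\begin{defi}[Regular families]
A positive family with $D<\infty$ is \emph{regular} if there are $C_0,\eta>0$ such that, for real $x\uparrow\rho$,
\begin{equation}\label{eq:regular}
T(x)=C_0(\rho-x)^{-\gamma}\big(1+O((\rho-x)^\eta)\big),\qquad\gamma=\frac b{D-1}.
\end{equation}
\end{defi}

\begin{theorem}[Growth processes for families of bounded out-degree]\label{thm:main}
Let $\varphi$ be a polynomial of degree $D\ge2$.
\begin{enumerate}
\item For bucket size $b\le4$, the family is eventually grown if and only if the weights $\psi_1,\dots,\psi_{b-1}$ and $\varphi_0,\dots,\varphi_D$ are all positive.
\item For arbitrary bucket size, positivity is necessary, and every regular family is eventually grown.
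\end{enumerate}
In both cases the process can be chosen such that, for $n\ge n_0$ and every shape of size $n$, each bucket of out-degree less than $D$ attracts the next element with probability $\asymp1/n$.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. We first show that $n_0$ cannot be bounded in terms of $b$ and $D$, even for log-concave weights.

\begin{example}[Small sizes]\label{ex:threshold}
Let $b=1$ and $\varphi(t)=1+t+\varepsilon t^2$. There are $\sum_{j=2}^{n-1}(2^j-2)=2^n-2n$ increasing trees of size $n$ with exactly one binary node. Hence, for fixed $n$ and $\varepsilon\to0$,
\[
T_{n+1}/T_n=1+(2^n-2)\varepsilon+O_n(\varepsilon^2).
\]
The path with $n$ vertices has probability $1/T_n$. The shapes obtained from it by adding a leaf have total probability $(1+(n^2+n-4)\varepsilon)/T_{n+1}$. For each $n\ge5$ this is smaller than $1/T_n$ when $\varepsilon$ is small. Then no growth step leads from $P_n$ to $P_{n+1}$.
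\end{example}

Replacing $\psi_c$ by $\rho^c\psi_c$ and $\varphi$ by $\rho^b\varphi$ does not change $P_n$. From now on we assume $\rho=1$.

\begin{prop}\label{prop:regular}
Every positive family with $D<\infty$ and $b\le4$ is regular. For every $b$, so is each family obtained by the weight preserving clustering of~\cite[Section~4]{KP20} from a positive family of ordinary increasing trees with bounded out-degrees.
\end{prop}

\begin{proof}
By Pringsheim's theorem $T$ is singular at $1$, so~\eqref{eq:ode} forces $T(x)\to\infty$ as $x\uparrow1$. For $b=1$ and $b=2$ we have, respectively,
\[
1-x=\int_{T(x)}^\infty\frac{dt}{\varphi(t)},\qquad1-x=\int_{T(x)}^\infty\frac{dt}{\big(\psi_1^2+2\int_0^t\varphi\big)^{1/2}}.
\]
Both integrals are of the form $CT^{-1/\gamma}(1+O(1/T))$, which gives~\eqref{eq:regular}.

Clustering an ordinary family with a polynomial $\varphi^{[1]}$ of degree $d$ preserves $T$. Thus $\psi_c=T_c$ and $\varphi=(\varphi^{[1]}\partial_t)^{b-1}\varphi^{[1]}$. This family is positive with $D=b(d-1)+1$, so $\gamma=1/(d-1)$ is preserved too, and the case $b=1$ applies.

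For $b\in\{3,4\}$ we use a theorem of Astashova~\cite{Ast} in the following special case. Let $p$ be positive and smooth, with $p(y)=p_0+O(1/y)$, $p_0>0$, and $p'(y)=O(y^{-2})$ as $y\to\infty$. Then every positive solution of $y^{(b)}=p(y)y^D$ that blows up at $1$ satisfies $y\sim C_0(1-x)^{-\gamma}$, where $p_0C_0^{D-1}=\gamma^{\overline b}$. We apply this with $p(y)=\varphi(y)/y^D$.

It remains to find a rate. Put $x=1-e^{-a}$ and $v(a)=(1-x)^\gamma T(x)/C_0-1$. Then $v\to0$, and~\eqref{eq:ode} becomes
\[
\big((\partial_a+\gamma)^{\overline b}-D\gamma^{\overline b}\big)v=O(v^2+e^{-\gamma a}).
\]
The characteristic polynomial has no root $i\vartheta$ with $\vartheta$ real. This is clear for $\vartheta=0$. Otherwise the arguments of the $b\le4$ factors $\gamma+j+i\vartheta$ add up to a number of modulus in $(0,2\pi)$. So the operator has an exponentially decaying Green function, and its bounded homogeneous solutions on $[0,\infty)$ decay exponentially. Hence, for some $\kappa>0$,
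\[
|v(a)|\le Ce^{-\kappa a}+C\int_0^\infty e^{-\kappa|a-a'|}v(a')^2\,da'.
\]
For $V(a)=\sup_{a'\ge a}|v(a')|$ this gives $V(2a)\le Ce^{-\kappa a}+CV(a)^2$. If $a_0$ is large, induction yields $2CV(2^ja_0)\le2^{-2^j}$ for all $j$. Thus $v$ decays exponentially, which is~\eqref{eq:regular}.
\end{proof}

\section{Estimates for regular families}
In this section the family is regular. We may assume $\eta<\min(1,\gamma)$.

\subsection{Total weights}
Inserting~\eqref{eq:regular} into~\eqref{eq:ode} and integrating gives
\begin{equation}\label{eq:deriv}
T^{(j)}(x)=C_0\gamma^{\overline j}(1-x)^{-\gamma-j}\big(1+O((1-x)^\eta)\big)
\end{equation}
for $0\le j\le b$. Differentiating~\eqref{eq:ode} extends this to each fixed $j$.

\begin{lemma}\label{lem:coef}
We have $t_n\asymp n^{\gamma-1}$.
\end{lemma}

\begin{proof}
Let $0<|\vartheta|\le\pi$, $r=1-|\vartheta|/4$ and $j<b$. The ratio $|T^{(j)}(re^{i\vartheta})|/T^{(j)}(r)$ is continuous in $\vartheta$. It is less than one, because all $t_n$ are positive. Let $N_r$ have probability generating function $T^{(j)}(rz)/T^{(j)}(r)$. By~\eqref{eq:deriv} the Laplace transform of $(1-r)N_r$ tends to $(1+s)^{-\gamma-j}$ as $r\to1$. So the characteristic functions converge as well, and the ratio tends to $|1-4i|^{-\gamma-j}<1$ as $\vartheta\to0$. It is therefore bounded away from one.

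On $[1/10,1)$ we have $T^{(j+1)}(x)/T^{(j)}(x)=O(1/(1-x))$. Hence there is a small $\epsilon>0$ with
\[
|T^{(j)}(re^{i\vartheta})|\le T^{(j)}(r-2\epsilon|\vartheta|)\qquad(0\le j<b,\ 0<|\vartheta|\le\pi).
\]
This inequality extends to all $j$, since the higher derivatives are polynomials with non-negative coefficients in $T,\dots,T^{(b-1)}$. Comparing Taylor series, $T$ continues to the points $se^{i\vartheta}$ with $r\le s<1+\epsilon|\vartheta|$, and is bounded there by $T(1-\epsilon|\vartheta|)$. For $s\le r$ we use $|T(se^{i\vartheta})|\le T(s)$.

So $(1-z)^\gamma T(z)$ is analytic and bounded in a $\Delta$-domain at $1$. A bounded analytic function in a sector that has a limit along the axis has the same limit in every smaller sector (Montel). Thus $T(z)\sim C_0(1-z)^{-\gamma}$ in a smaller $\Delta$-domain, and singularity analysis~\cite[Chapter~VI]{FS} gives $t_n\sim C_0n^{\gamma-1}/\Gamma(\gamma)$.
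\end{proof}

\subsection{Trees with slots}
We give every vertex of type $c$ a row of $d_c$ slots and place its $k$ children, in their order, into a uniformly chosen set of $k$ slots. A shape then becomes a finite rooted subtree of a fixed infinite tree, and the vertex weights become $\phi_{c,k}/\binom{d_c}k$. We keep the notation $W$ and $P_n$ for these \emph{slot trees}. We put $t_0=1$ and let $P_0$ be concentrated on the empty tree. By the hook-length formula,
\begin{equation}\label{eq:hook}
P_n(\tau)=\frac{W(\tau)}{t_n\prod_vh_v}.
\end{equation}
In Definition~\ref{def:cont} a new vertex now takes a uniformly chosen free slot. Positions do not affect the dynamics, so Theorem~\ref{thm:cont}(1) holds for slot trees.

Let $\partial\tau$ be the set of free slots of $\tau$, which for the empty tree consists of the root. Let $\tau+v$ be the tree with the slot $v$ filled. In $\xi+v$ the new vertex has mark $0$. If $\tau$ has $j$ saturated buckets, then $|\partial\tau|=1+(D-1)j$ and $j\le|\tau|\le b(1+Dj)$. Hence $|\partial\tau|\asymp|\tau|+1$.

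The \emph{split} of a vertex $w$ of type $b$ is the vector $\bm=(m_1,\dots,m_D)$ of the subtree sizes in its slots. Its \emph{outside} is the tree obtained by deleting the strict descendants of $w$. Condition on the outside, and let $L=h_w-1$. By~\eqref{eq:hook} the split has the law
\[
q_L(\bm)=\frac{\varphi_k\binom Dk^{-1}\prod_it_{m_i}}{[z^L]\varphi(T(z))},\qquad|\bm|:=\sum_im_i=L,
\]
where $k$ is the number of non-zero $m_i$. Given the split, the subtrees are independent with laws $P_{m_i}$. By Lemma~\ref{lem:coef},
\begin{equation}\label{eq:polya}
q_L(\bm)\asymp\bar q_L(\bm):=\binom{L+D\gamma-1}L^{-1}\prod_{i=1}^D\binom{m_i+\gamma-1}{m_i}.
\end{equation}
Here $\bar q_L$ is the law of the colour counts in $L$ draws from a P\'olya urn.

Finally, uniformly distributed marks below a \emph{ceiling} $x$ on a given tree can be written as
\begin{equation}\label{eq:marks}
x_v=x\prod_{u\preceq v}U_u^{1/h_u},
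\end{equation}
with independent uniform variables $U_u$ on $(0,1)$. For a child $u$ of $v$ this gives
\begin{equation}\label{eq:gap}
h_u(x_v-x_u)^\eta\le h_u^{1-\eta}\big(\log(1/U_u)\big)^\eta.
\end{equation}

\subsection{The rates of the evolution process}
We call $a_v=-\log(1-x_v)$ the \emph{age} of $v$, and use the age of the root as time. Consider a vertex of type $c$ and age $a$ with $k$ children. Let $\beta_k(a)$ be its birth rate per unit of its own age. For a child of age $a'\le a$ let $s_k(a,a')=da'/da$. The derivative of $s_k$ along the motion is $\dot s_k=\partial_as_k+s_k\partial_{a'}s_k$.

\begin{lemma}\label{lem:speed}
We have $\beta_k\asymp1$ and $\beta_k'=O(1)$ for $k<d_c$, while $\beta_{d_c}=0$. With $\delta=e^{-\eta a'}-e^{-\eta a}$ we have $\log s_k=O(\delta)$ and $\dot s_k=O(\delta)$.
\end{lemma}

\begin{proof}
Let $y$ and $y'$ be the values of $Y_c$ at the ages $a$ and $a'$. Put $\zeta(a)=1/(1+y)$ and $g=-\partial_a\log\zeta$, which is positive on $[0,\infty)$. By~\eqref{eq:deriv} we have $1+y=Ce^{\gamma_ca}(1+\varepsilon(a))$ with $\gamma_c\ge\gamma$, where $\varepsilon$ and each of its derivatives are $O(e^{-\eta a})$. So $g\asymp1$, and the first two derivatives of $\log g$ and of $\zeta$ are $O(e^{-\eta a})$. Definition~\ref{def:cont} gives
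\begin{align*}
\beta_k(a)&=g(a)\,(1+y)\,G_{k+1}'(y)/\pi_k(y),\\
s_k(a,a')&=\frac{g(a)}{g(a')}\cdot\frac{(1+y)y'+(1+y)\chi_k(y)(y-y')}{y(1+y')}
=\frac{g(a)}{g(a')}\Big(1+\Xi_k(y)\big(\zeta(a')-\zeta(a)\big)\Big),
\end{align*}
where $\Xi_k(y)=(1+y)\big((1+y)\chi_k(y)-1\big)/y$.

As $y\to\infty$ we have $\pi_k\asymp y^{k-d_c}$ and $G_k'\asymp y^{k-2-d_c}$, the latter for $1\le k\le d_c$. Hence the rational functions $(1+y)G_{k+1}'/\pi_k$, for $k<d_c$, and $(1+y)\chi_k$, for $k\ge1$, are finite and positive on $[0,\infty]$. Since $\chi_k(0)=1$, also $\Xi_k$ has no pole there. All three are therefore smooth functions of $\zeta\in[0,1]$. This proves the claims on $\beta_k$.

The first form of $s_k$ and the identity $(1+y)y'+(y-y')=y(1+y')$ show that $s_k\asymp1$. The second form shows that $s_k-1$ and $(\partial_a+\partial_{a'})s_k$ are $O(\delta)$, and that $\partial_{a'}s_k=O(1)$. It remains to write $\dot s_k=(\partial_a+\partial_{a'})s_k+(s_k-1)\partial_{a'}s_k$.
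\end{proof}

For a marked tree $\xi$ with underlying slot tree $\tau$, let $r_v$ be the rate at which $v\in\partial\tau$ is filled. We need the three parameters
\[
R=\sum_{v\in\partial\tau}r_v,\qquad Q=\text{time derivative of $R$ between births},\qquad S=\sum_{v\in\partial\tau}r_v\big(R(\xi+v)-R(\xi)\big).
\]
We write $R_w,Q_w,S_w$ for the same parameters of $\xi_w$, with the age of $w$ as time. For a child $u$ of $v$ we put
\[
\delta_u=(1-x_u)^\eta-(1-x_v)^\eta\le(x_v-x_u)^\eta,\qquad\Lambda_v=1+\sum_uh_u\delta_u.
\]
Here and below $\sum_u$ runs over the children of $v$.

\begin{lemma}\label{lem:RQS}
The following holds uniformly for all marked trees and $X\in\{R,Q,S\}$.
\begin{enumerate}
\item We have $r_v\asymp1$, $R\asymp|\tau|$, $X_w=O(h_w)$ and $\sum_v\Lambda_v\le2|\tau|$.
\item We have $X_v-\sum_uX_u=O(\Lambda_v)$. When $v$ gives birth, $R$ changes by $O(\Lambda_v)$.
\item If only the part strictly below $w$ is replaced, then the change of $(R,Q,S)$ is, in norm, at most $C$ times the change of $(R_w,Q_w,S_w)$.
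\end{enumerate}
\end{lemma}

\begin{proof}
Write $\beta_v$ for the birth rate of $v$, and $s_u$ for the speed of $u$ relative to its parent. Let $\beta_v^+$ and $s_u^+$ be the values after $v$ has given birth. Then
\begin{equation}\label{eq:rec}
R_v=\beta_v+\sum_us_uR_u,\qquad Q_v=\beta_v'+\sum_u\big(\dot s_uR_u+s_u^2Q_u\big),\qquad S_v=\beta_vJ_v+\sum_us_u^2S_u.
\end{equation}
Here $J_v$ is the jump of $R_v$ when $v$ gives birth,
\[
J_v=\beta_v^+-\beta_v+s_{\mathrm{new}}\beta_{\mathrm{new}}+\sum_u(s_u^+-s_u)R_u,
\]
and $J_v=0$ if $v$ has no free slot.

The $\delta_u$ add up to at most one along any downward path. By Lemma~\ref{lem:speed}, every product of speeds along such a path is therefore $\asymp1$. Also, interchanging summations gives $\sum_{v\succeq w}\Lambda_v\le2h_w$. The first fact yields $r_v\asymp1$, $R\asymp|\tau|$ and $R_w=O(h_w)$. It follows that $J_v$ and $\beta_v'+\sum_u\dot s_uR_u$ are $O(\Lambda_v)$. Iterating~\eqref{eq:rec} now gives $Q_w,S_w=O(h_w)$, and then (2) follows from $s_u-1=O(\delta_u)$.

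For (3), let $u\preceq w$ be a child of $v$, and denote changes by $\Delta$. By~\eqref{eq:rec}, $\Delta R_v=s_u\Delta R_u$, and $\Delta X_v=s_u^2\Delta X_u+O(\delta_u|\Delta R_u|)$ for $X=Q,S$. Iterating from $w$ to the root proves the claim.
\end{proof}

\subsection{Additive tree parameters}
A \emph{toll} is a measurable function $z$ of marked subtrees, which may depend on the type of their root, such that $|z(\xi_v)|\le1+\sum_uh_u(x_v-x_u)^\eta$.

\begin{lemma}[Uniform law of large numbers]\label{lem:lln}
Let $\xi$ be a tree with law $P_m$ and uniform marks below the ceiling $x\le1$. For a toll $z$ put $Z=\sum_vz(\xi_v)$. There are numbers $\mu(z,x)$ such that $\E|Z-\mu(z,x)m|=o(m)$ as $m\to\infty$, uniformly in $z$ and $x$.
\end{lemma}

\begin{proof}
For $m>b$ and $1\le j\le m-b$ put $\Pi(m,j)=\frac{Dj}{m-b}\,q_{m-b}\{m_1=j\}$. These are transition probabilities. By~\eqref{eq:polya} and $(D-1)\gamma=b$ we have $\Pi(m,j)\asymp j^\gamma(m-b-j+1)^{b-1}m^{-\gamma-b}$. Hence, for $m\ge2b$,
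\begin{equation}\label{eq:Pi}
\Pi(m,j)=O(j^\gamma m^{-\gamma-1})\ \text{ for all }j,\qquad\Pi(m,j)\asymp j^\gamma m^{-\gamma-1}\ \text{ for }j\le m/2.
\end{equation}
Along the path from the root to a uniform vertex, the subtree sizes of the successive buckets form a killed Markov chain with kernel $\Pi$. From any size $m\ge2b$, a step at least halves the size with probability bounded below. So the path contains on average $O(1)$ vertices with $k\le h_v<2k$. In other words,
\begin{equation}\label{eq:dyadic}
\E\sum_{v\colon k\le h_v<2k}h_v\le Cm\qquad(k\ge1).
\end{equation}

\emph{Truncation.} By~\eqref{eq:gap} and~\eqref{eq:dyadic}, the vertices with $h_v>K$ contribute $O(mK^{-\eta})$ to $Z$ in $L^1$. The other tolls are bounded by $K$. If the lemma holds for each truncation, then the corresponding constants $\mu$ form a Cauchy sequence in $K$, uniformly in $z$ and $x$, and the lemma follows. So we may assume $|z|\le1$ and $z(\xi_v)=0$ for $h_v>K$. For the rest of this proof constants may depend on $K$.

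\smallskip

\emph{The mean.} Let $u_m(x)=\E Z/m$. Given the shape and the mark of its parent, the marks of $\xi_v$ are uniform on a polytope of dimension $h_v$. Multiplying the ceiling by $\lambda\le1$ shrinks this polytope to a subset of relative volume $\lambda^{h_v}$. Therefore
\begin{equation}\label{eq:scale}
|u_m(\lambda x)-u_m(x)|\le2K(1-\lambda).
\end{equation}
The last mark in the root bucket is $\lambda x$, where $\lambda$ is the $b$-th largest of $m$ uniform variables and is independent of the shape. Thus $\E(1-\lambda)^2=O(m^{-2})$, and decomposing at the root bucket gives
\[
u_m(x)=\sum_j\Pi(m,j)u_j(x)+O(1/m).
\]
Let $k\ge b$ and $m>2k$. We iterate this relation until the chain $\Pi$ first enters $[1,2k]$. By the halving property the errors add up to $O(1/k)$. Conditioning on the last state before the entrance and using~\eqref{eq:Pi}, we see that the entrance law is $O(j^\gamma k^{-\gamma-1})$ for all $j$, and $\asymp j^\gamma k^{-\gamma-1}$ for $j\le k$. So any two entrance laws have a common part of mass at least a constant $\epsilon>0$, and they give mass $o(1)$ to $[1,\sqrt k]$.

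Let $\Omega(k)\le2$ be the supremum of $|u_m(x)-u_{m'}(x)|$ over $z$, $x$ and $m,m'>k$. We have shown that $\Omega(2k)\le(1-\epsilon)\Omega(\sqrt k)+o(1)$. As $\Omega$ is non-increasing, it tends to $0$. Hence $u_m(x)$ converges, uniformly in $z$ and $x$.

\smallskip

\emph{The variance.} Reveal the marks and the split of each bucket in breadth-first order. Consider a bucket with subtree size $h$, ceiling $x'$ and last mark $\lambda x'$. If $h\le K+b$, the increment of the Doob martingale of $Z$ is $O(1)$. Otherwise it equals
\[
\sum_im_iu_{m_i}(\lambda x')-hu_h(x')=O\big(h(1-\lambda)\big)+o(h),
\]
by~\eqref{eq:scale} and the uniform convergence. Its conditional second moment is thus at most $h^2\epsilon(h)$, for a fixed function $\epsilon(h)\downarrow0$. By~\eqref{eq:dyadic} the variance of $Z$ is at most $Cm\sum_{2^j\le m}2^j\epsilon(2^j)=o(m^2)$.
\end{proof}

\subsection{A covariance inequality}
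For a function $f$ on slot trees let $P_nf$ be its mean under $P_n$, and put
\[
\nabla_vf(\tau)=f(\tau+v)-f(\tau),\qquad\mathcal E_n(f)=\frac1{n+1}\sum_\tau P_n(\tau)\sum_{v\in\partial\tau}|\nabla_vf(\tau)|.
\]
Let $M_n$ be the least constant such that
\begin{equation}\label{eq:M}
|P_{m+1}f-P_mf|\le M_n\,\mathcal E_m(f)\qquad\text{for all $f$ and all }0\le m<n.
\end{equation}
This constant is finite. Indeed, a tree $\tau$ can be turned into any $\tau'$ of the same size by repeatedly adding a vertex of $\tau'\setminus\tau$ of least depth and removing a vertex of $\tau\setminus\tau'$ of greatest depth. So $\mathcal E_m(f)=0$ forces $f$ to be constant on the trees of sizes $m$ and $m+1$.

We first treat a single split. Let $\be_i$ denote the unit vectors.

\begin{lemma}\label{lem:split}
For $L\ge0$, $L'\in\{L,L+1\}$ and every function $F$ on $\mathbb N_0^D$,
\[
\E_{q_{L'}}\big|F-\E_{q_{L'}}F\big|\le C\sum_{|\bm|=L}q_L(\bm)\sum_{i=1}^D\frac{(m_i+1)(L+1-m_i)}{L+1}\,|F(\bm+\be_i)-F(\bm)|.
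\]
\end{lemma}

\begin{proof}
We show by induction on the number of coordinates, with $\gamma$ fixed, that under $\bar q_{L'}$
\begin{equation}\label{eq:poincare}
\E|F-\E F|\le C\,\E\sum_{i\ne j,\ m_j\ge1}\min(m_i+1,m_j)\,|F(\bm+\be_i-\be_j)-F(\bm)|.
\end{equation}
One coordinate is trivial. Put $\bar F(k)=\E(F\mid m_1=k)$. Given $m_1$, the other coordinates again follow a P\'olya law, so the induction hypothesis bounds $\E|F-\bar F(m_1)|$. Comparing $m_1$ with an independent copy gives
\[
\E|\bar F(m_1)-\E F|\le2\sum_{k<L'}\P\{m_1\le k\}\,\P\{m_1>k\}\,|\bar F(k+1)-\bar F(k)|.
\]
Up to bounded factors, $\P\{m_1=k\}$ is proportional to $(k+1)^{\gamma-1}(L'-k+1)^{\gamma'-1}$ for some $\gamma'>0$. Treating $k\le L'/2$ and $k>L'/2$ separately, we get
\[
\P\{m_1\le k\}\,\P\{m_1>k\}\le C\min(k+1,L'-k)\,\P\{m_1=k\}.
\]
P\'olya draws are exchangeable. So moving a uniformly chosen one of the other $L'-k$ units to the first coordinate turns the law given $m_1=k$ into the law given $m_1=k+1$. This unit comes from coordinate $j$ with probability $m_j/(L'-k)$. Since $\min(k+1,L'-k)\,m_j/(L'-k)\le\min(k+1,m_j)$, we obtain~\eqref{eq:poincare}.

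By~\eqref{eq:polya}, and because $\E|F-\E F|\le2\E|F-t|$ for every constant $t$, inequality~\eqref{eq:poincare} also holds under $q_{L'}$. We split each difference in it at $\bm+\be_i$ if $L'=L$, and at $\bm-\be_j$ if $L'=L+1$. This gives two differences of the form $F(\bm'+\be_l)-F(\bm')$ with $|\bm'|=L$, and each of these occurs $O(1)$ times. In each case $q_{L'}(\bm)\asymp q_L(\bm')$ and
\[
\min(m_i+1,m_j)\le\min(m_l'+1,L+1-m_l')\le\frac{2(m_l'+1)(L+1-m_l')}{L+1}.\qedhere
\]
\end{proof}

We pass to whole trees by a martingale decomposition, in the spirit of Lu and Yau~\cite{LY}.

\begin{lemma}[Covariance inequality]\label{lem:cov}
Let $N\in\{n,n+1\}$, let $H$ be a function on slot trees of size $N$, and let $\alpha_1\ge\alpha_2\ge\dots\ge0$. Suppose that, for every vertex $w$ of type $b$ and every outside of $w$, the conditional mean of $H$ given the outside and the split varies by at most $h_w\alpha_{h_w}$ as the split varies. Then, for every $f$,
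\[
|\Cov_{P_N}(f,H)|\le C\,M_n\,\mathcal E_n(f)\cdot n\sum_{j=1}^n\alpha_j.
\]
\end{lemma}

\begin{proof}
Go through the vertices $w$ of type $b$ of the infinite tree in breadth-first order, and reveal the splits of those that are present. The covariance is the sum of the expected products of the martingale increments of $f$ and $H$. Before step $w$ the value $h_w$ is known, the past is a function of the outside, and the split is conditionally independent of the outside. So the increment of $H$ is at most $h_w\alpha_{h_w}$ in modulus. It vanishes if $h_w\le1$.

For an outside $\sigma$ of $w$, let $F_\sigma(\bm)$ be the mean of $f$ when independent trees with laws $P_{m_i}$ are put into the slots of $w$. Let $P_N[\sigma]$ be the probability that $w$ is present with outside $\sigma$. Put $L=n-|\sigma|$ and $L'=N-|\sigma|$. Jensen's inequality gives
\[
|\Cov_{P_N}(f,H)|\le\sum_w\sum_{\sigma\colon L\ge0}P_N[\sigma]\cdot2(L+1)\alpha_{L+1}\cdot\E_{q_{L'}}\big|F_\sigma-\E_{q_{L'}}F_\sigma\big|.
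\]
By~\eqref{eq:hook}, $P_N[\sigma]$ equals $t_N^{-1}\prod_{u\in\sigma}h_u^{-1}\cdot[z^{L'}]\varphi(T(z))$ times a factor that does not depend on $N$. The $h_u$ are non-decreasing in $N$, and $\varphi(T)=T^{(b)}$. So Lemma~\ref{lem:coef} gives $P_N[\sigma]\le CP_n[\sigma]$.

Now apply Lemma~\ref{lem:split}. Since $m_i\le L<n$, we can use~\eqref{eq:M} in the $i$-th slot $w_i$ of $w$ and get
\[
(m_i+1)\,|F_\sigma(\bm+\be_i)-F_\sigma(\bm)|\le M_n\,\E_{P_n}\Big(\sum_{v\in\partial\tau,\ v\succeq w_i}|\nabla_vf(\tau)|\ \Big|\ \sigma,\bm\Big).
\]
In the tree of size $n$ we have $L+1=h_w$ and $m_i=h_{w_i}$. Altogether,
\[
|\Cov_{P_N}(f,H)|\le CM_n\sum_\tau P_n(\tau)\sum_{v\in\partial\tau}|\nabla_vf(\tau)|\sum_{w\prec v}\alpha_{h_w}(h_w-h_{w'}),
\]
where $w'$ follows $w$ on the path to $v$, and $h_v=0$. The intervals $(h_{w'},h_w]$ are disjoint and $\alpha$ is non-increasing. Hence the last sum is at most $\sum_{j\le n}\alpha_j$.
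\end{proof}

\section{Construction of the growth process}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} Suppose that the family is eventually grown. Take a shape whose buckets are all saturated and have out-degree $0$ or $D$, with more than $n_0$ buckets of out-degree $D$. It has positive weight, so the process reaches it along some history of positive probability. One of its buckets of out-degree $D$ was created after time $n_0$. This bucket passed through all capacities and all out-degrees up to $D$, each time in a shape of positive weight. So the family is positive.

By Proposition~\ref{prop:regular} it remains to construct the process for a regular family.

\smallskip

\emph{An approximate rule.} Run the process of Definition~\ref{def:cont} on slot trees, with the age of the root as time. Since $R\asymp n$ at size $n$, the process visits every size, and the mean time $\lambda_n$ spent at size $n$ is finite. Let $\E_n$ denote the mean under its occupation measure at size $n$, divided by $\lambda_n$. By Theorem~\ref{thm:cont}, under $\E_n$ the tree $\tau$ has law $P_n$, the root mark is independent of $\tau$, and the other marks are uniform below it.

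Fix $f$, and follow $f(\tau)/R(\xi)$ during the stay at size $n+1$. Its derivative is $-fQ/R^2$. By the compensation formula for the births, its means at the beginning and at the end of the stay are, respectively,
\[
\lambda_n\E_n\sum_{v\in\partial\tau}\frac{r_v\,f(\tau+v)}{R(\xi+v)}\qquad\text{and}\qquad\lambda_{n+1}\E_{n+1}\Big(R\cdot\frac fR\Big).
\]
Put
\[
A=\sum_{v\in\partial\tau}\frac{r_v}{R(\xi+v)},\qquad B=1+\frac Q{R^2},\qquad\hat p_n(\tau,v)=\frac1{\E_nA}\,\E_n\Big(\frac{r_v}{R(\xi+v)}\ \Big|\ \tau\Big).
\]
By Lemma~\ref{lem:RQS} we have $A\asymp1$, $B=1+O(1/n)$ and $\hat p_n\asymp1/n$. Integrating the derivative gives
\[
\lambda_n\E_n\sum_{v\in\partial\tau}\frac{r_v\,f(\tau+v)}{R(\xi+v)}=\lambda_{n+1}\E_{n+1}(fB).
\]
We divide this identity by its special case $f=1$ and subtract $\E_n(fA)/\E_nA$. With $\bar A=\E_n(A\mid\tau)$ and $\bar B=\E_{n+1}(B\mid\tau)$ we obtain
\begin{equation}\label{eq:key}
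\sum_{\tau,v}P_n(\tau)\hat p_n(\tau,v)\nabla_vf(\tau)=P_{n+1}f-P_nf+\frac{\Cov_{P_{n+1}}(f,\bar B)}{\E_{n+1}B}-\frac{\Cov_{P_n}(f,\bar A)}{\E_nA}.
\end{equation}

\smallskip

\emph{The two covariances.} Let $n\ge2$. Expanding $1/R(\xi+v)$ around $1/R$ and using Lemma~\ref{lem:RQS} gives
\[
A=1-\frac S{R^2}+O\Big(n^{-3}\sum_v\Lambda_v^2\Big)=1-\frac S{R^2}+O\big(n^{-2}\max_v\Lambda_v\big).
\]
By~\eqref{eq:gap}, the last term has conditional mean $O(n^{-1-\eta}\log n)$ given any $\tau$.

Now fix a vertex $w$ of type $b$, its outside, and the marks of the outside, including $x_w$. Let $m=h_w$. By~\eqref{eq:marks}, the law of these marks does not depend on the split. Given any split, the subtrees of $w$ have laws $P_{m_i}$ and uniform marks below $x_w$.

By Lemma~\ref{lem:RQS}(2), each $X\in\{R,Q,S\}$ is a constant multiple of a sum of tolls. Apply Lemma~\ref{lem:lln} to the subtrees of $w$, and~\eqref{eq:gap} to the toll of $w$ itself. This gives
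\[
\E|X_w-\mu_X(x_w)m|\le m\epsilon(m),
\]
where $\mu_X$ is bounded by Lemma~\ref{lem:RQS}(1), and $\epsilon(m)\downarrow0$ depends only on the family. The centring does not depend on the split.

Complete the same marked outside twice, with two arbitrary splits. By Lemma~\ref{lem:RQS}(3), the two values of $(R,Q,S)$ differ by $O(m\epsilon(m))$ in mean. Since $R\asymp n$ and $Q,S=O(n)$, the two values of $Q/R^2$, and those of $S/R^2$, differ by $O(m\epsilon(m)/n^2)$ in mean. So $\bar A$ and $\bar B$ satisfy the assumption of Lemma~\ref{lem:cov} with
\[
\alpha_m=\frac{C\epsilon(m)}{n^2}+\frac{C\log n}{m\,n^{1+\eta}},\qquad n\sum_{m\le n}\alpha_m=O\Big(\frac1n\sum_{m\le n}\epsilon(m)+\frac{\log^2n}{n^\eta}\Big)=o(1).
\]
By~\eqref{eq:key} there is therefore a sequence $\varepsilon_n\to0$ such that, for all $f$,
\begin{equation}\label{eq:error}
\Big|P_{n+1}f-P_nf-\sum_{\tau,v}P_n(\tau)\hat p_n(\tau,v)\nabla_vf(\tau)\Big|\le\varepsilon_nM_n\,\mathcal E_n(f).
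\end{equation}

\smallskip

\emph{The exact rule.} Since $\hat p_n=O(1/n)$, inequality~\eqref{eq:error} implies $M_{n+1}\le\max(M_n,\,C+\varepsilon_nM_n)$. Each $M_n$ is finite, and $\varepsilon_n\le1/2$ for large $n$. Hence the sequence $(M_n)$ is bounded.

The expression inside the modulus in~\eqref{eq:error} is a linear functional of the array $(\nabla_vf(\tau))_{\tau,v}$, and $\mathcal E_n(f)$ is a weighted $\ell^1$-norm of this array. By the Hahn--Banach theorem the functional extends to all arrays with the same bound. So there are numbers $p_n(\tau,v)$ with $|p_n-\hat p_n|\le\varepsilon_nM_n/(n+1)=o(1/n)$ such that
\[
P_{n+1}f-P_nf=\sum_{\tau,v}P_n(\tau)p_n(\tau,v)\nabla_vf(\tau)\qquad\text{for all }f.
\]
As $\hat p_n\asymp1/n$, there is $n_0$ such that all $p_n(\tau,v)$ with $n\ge n_0$ are positive and $\asymp1/n$. Taking for $f$ the indicator of a tree $\tau$ of size $n$, or of a tree $\tau'$ of size $n+1$, gives
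\[
\sum_{v\in\partial\tau}p_n(\tau,v)=1,\qquad\sum_{\tau+v=\tau'}P_n(\tau)p_n(\tau,v)=P_{n+1}(\tau').
\]
Thus $p_n$ is a growth step from $P_n$ to $P_{n+1}$.

Finally we forget the slots, and take the conditional law of the new shape given the old one as transition rule. A bucket of out-degree less than $D$ has between $1$ and $D$ free slots, so it attracts with probability $\asymp1/n$. For $n<n_0$ we use in the same way the shapes spanned by the first $n$ and the first $n+1$ labels of a random tree of size $n_0$. The resulting Markov chain is the required growth process.
\end{proof}

\section{Applications}
\begin{coroll}[Monotonicity of tree parameters]
For every regular family there is $n_0$ such that each shape parameter that cannot decrease under a growth step is stochastically non-decreasing in $n$ for $n\ge n_0$. The same $n_0$ serves for all parameters, among them the height, the maximal out-degree, the path length and the number of buckets at each depth.
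\end{coroll}

\begin{proof}
Evaluate the parameter along the process of Theorem~\ref{thm:main}.
\end{proof}

\begin{example}[Families outside the known classification]
Theorem~\ref{thm:main} applies to ordered and unordered unary-binary increasing trees, where $b=1$ and $\varphi(t)=1+t+t^2$ or $1+t+t^2/2$. For $b\le4$ it applies to uniformly random ordered bucket increasing trees with out-degrees at most $D$. For $b=2$ it covers the trees that correspond, by~\cite[Theorem~2]{KP20}, to increasing diamonds with a polynomial $\varphi$ of degree at least two and positive coefficients.
\end{example}

\section{Conclusion}
We gave an explicit evolution process for every positive family of bucket increasing trees, and derived from it an exact growth process for every regular family. For bounded out-degrees and $b\le4$ this determines all eventually grown families.

Three questions are not settled here. First, we have no explicit bound for $n_0$, and the exact probabilities $p_n$ are explicit only up to a factor $1+o(1)$. Second, we did not treat unbounded out-degrees in discrete time. Third, we do not know whether positivity suffices for $b\ge5$. Regularity may well fail for large $b$, since for each $b\ge12$ the equation $y^{(b)}=y^k$ has, for some real $k>1$, blow-up solutions that do not follow a power law~\cite{AV}.

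\end{document}
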